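\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\Bpi}{\BZ[\Pi]}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}
\newcommand{\detP}{{\det}_\Pi}
\newcommand{\totr}{\overset{\tr}{\longrightarrow}}

\begin{document}

\title[Torsion growth and maximal minors]{Homology torsion in finite coverings, maximal minors, and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\^e's theorem that hyperbolic volume bounds the growth of homology torsion in finite coverings of an irreducible 3-manifold.
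\end{abstract}

\maketitle

\section{Introduction}

\subsection{Torsion growth in towers of coverings}
Let $X$ be a compact connected 3-manifold and $\Pi=\pi_1(X)$. Each finite index subgroup $\Gamma\le\Pi$ determines a finite covering $X_\Gamma$. We write $t(H)$ for the order of the torsion subgroup of a finitely generated abelian group $H$, and put $t_1(\Gamma)=t(H_1(X_\Gamma,\BZ))$. Our purpose is to give a simple proof of the following theorem and of its two extensions, all due to L\^e \cite{Le}.

\begin{thm}\label{thm.1}
Let $X$ be a compact, connected, orientable, irreducible 3-manifold with empty or toroidal boundary. If $\Gamma_1\ge\Gamma_2\ge\cdots$ are finite index normal subgroups of $\Pi$ with trivial intersection, then
\begin{equation}\label{eq.main}
\limsup_{k\to\infty}\frac{\ln t_1(\Gamma_k)}{[\Pi:\Gamma_k]}\le\frac{\vol(X)}{6\pi}.
\end{equation}
\end{thm}

The number $\vol(X)$ is the total volume of the hyperbolic pieces in the geometric decomposition of $X$. It is $0$ when there are none.

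\subsection{Trace convergent sequences}
For $g\in\Pi$ let $\tr_{\Gamma\backslash\Pi}(g)$ be the proportion of the cosets in $\Gamma\backslash\Pi$ that are fixed by $g$. Given finite index subgroups $\Gamma_k$, which need not be nested or normal, we follow \cite{Le} and write $\Gamma_k\totr 1$ if $\tr_{\Gamma_k\backslash\Pi}(g)\to0$ for every $g$ other than the unit $e$.

\begin{thm}\label{thm.2}
For $X$ as in Theorem \ref{thm.1}, Inequality \eqref{eq.main} holds whenever $\Gamma_k\totr1$.
\end{thm}

An element outside a normal subgroup fixes none of its cosets, so Theorem \ref{thm.2} contains Theorem~\ref{thm.1}.

\subsection{Branched coverings}
When $X$ is the exterior of a knot in $S^3$, let $\hat X_\Gamma$ be the branched covering of $S^3$ that completes $X_\Gamma$. It is the Dehn filling of $X_\Gamma$ in which the closed curves lying over a meridian bound disks.

\begin{thm}\label{thm.3}
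If $X$ is the exterior of a knot in $S^3$ and $\Gamma_k\totr1$, then
$$\limsup_{k\to\infty}\frac{\ln t(H_1(\hat X_{\Gamma_k},\BZ))}{[\Pi:\Gamma_k]}\le\frac{\vol(X)}{6\pi}.$$
\end{thm}

\subsection{On the proof}
As in \cite{Le}, the volume enters only through the computation of $L^2$-torsion by L\"uck and Schick \cite{LS}. By a formula of L\"uck \cite{Luck:3}, their result says that $\vol(X)/6\pi$ is the logarithm of the Fuglede--Kadison determinant of an $n\times n$ submatrix $J$ of the second boundary matrix $A$ of the universal covering. In a covering of degree $N$ these become integer matrices $J_\Gamma$ and $A_\Gamma$. The difficulty is that $t_1(\Gamma)$ is determined by $A_\Gamma$, which has $N$ more columns than $J_\Gamma$ and, if $X$ is closed, $N$ more rows.

We compare ranks instead of sizes. The covering is connected, so $\rk A_\Gamma\le nN+1$, while $\rk J_\Gamma=nN-o(N)$. Hence a maximal non-singular submatrix of $J_\Gamma$ extends to one of $A_\Gamma$ by adding only $o(N)$ rows and columns. The torsion divides the resulting minor, and each added row or column changes $\det(1+xMM^*)$, for a fixed $x>0$, by a bounded factor.

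The only earlier proof that we know is the one in \cite{Le}. It treats manifolds with boundary by estimating volumes of lattices in a long exact sequence. It treats closed manifolds by simplifying lifted Heegaard diagrams and proving a perturbation theorem for sequences of integer matrices. Both cases also use a count of the circles covering a loop, the approximation theorem of L\"uck and Farber \cite{Luck:app,Farber}, and a semicontinuity theorem for products of non-zero singular values (for which \cite[Appendix A]{Le} also sketches a shortcut found by a referee). Here all these steps are replaced by Proposition \ref{r.minor} and the passage to the limit in Theorem \ref{r.growth}, and one argument covers both cases.

\subsection{Related results}
The plan of comparing the torsion with the determinant of $J$ is L\^e's, and so is the idea that $o(N)$ additional rows and columns do no harm. What we add is to choose these rows and columns by linear algebra, to count them by a rank, and to bound their effect by an explicit inequality. That inequality is a relative form of Gabber's bound for the torsion of a cokernel, see \cite{Soule}.

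The analytic tools are standard. Polynomial approximation of spectral measures is used as in \cite{Luck:app}, and our estimate of $\rk J_\Gamma$ is the easy half of the approximation theorem, known as Kazhdan's inequality. Regularizing a determinant by adding a positive scalar goes back to Fuglede and Kadison \cite{FK}; Liu \cite[Section 3]{Liu} uses it to prove semicontinuity. In his work on sofic entropy, Hayes \cite{Hayes} also exploits injectivity on $\ell^2$ to replace finite approximations of an operator by nearby non-singular matrices.

Equality in \eqref{eq.main} has been conjectured for suitable sequences \cite{BV,Le,Luck:growth}, and our argument says nothing about lower bounds. For recent negative results in that direction, see Guo's towers of hyperbolic link complements with torsion-free homology \cite{Guo} and Kammeyer's counterexample to determinant approximation over the Heisenberg group \cite{Kammeyer}.

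\subsection{Organization}
Section \ref{sec:minors} contains the inequality for integer matrices. In Section \ref{sec:FK} we pass to the limit and recall how the Fuglede--Kadison determinant is related to the volume. Theorems \ref{thm.2} and \ref{thm.3} are deduced in Section \ref{sec:proof}.

\section{Maximal minors and torsion}\label{sec:minors}
This section is finite-dimensional linear algebra. Matrices act on row vectors, $\|M\|$ is the operator norm, and an empty determinant equals $1$.

\subsection{Regularized determinant}
For a real matrix $M$ with transpose $M^*$ and a number $x>0$, put
$$P_M(x)=\det(1+xMM^*)=\det(1+xM^*M)=\prod_\sigma(1+x\sigma^2),$$
where $\sigma$ runs over the singular values of $M$.

\begin{lemma}\label{r.add}
If $M'$ is obtained from $M$ by inserting one row or one column $v$, then
$$P_M(x)\le P_{M'}(x)\le(1+x\|v\|^2)\,P_M(x).$$
\end{lemma}

\begin{proof}
After transposing we may assume that $v$ is a column. With $Q=1+xMM^*$ we have
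$$P_{M'}(x)=\det(Q+xvv^*)=(1+x\,v^*Q^{-1}v)\det Q,$$
and $0\le v^*Q^{-1}v\le\|v\|^2$ because $Q\ge1$.
\end{proof}

\subsection{Torsion estimate}
For an integer matrix $A$ put $t(A)=t(\coker A)$. By the Smith normal form, $t(A)$ divides every minor of $A$ of size $\rk A$.

\begin{proposition}\label{r.minor}
Let $A$ be an integer matrix of rank $r$ with $\|A\|\le c$, and let $B$ be a submatrix of rank $s$. Then for every $x>0$,
\begin{equation}\label{eq.key}
x^r\,t(A)^2\le(1+c^2x)^{2(r-s)}\,P_B(x).
\end{equation}
\end{proposition}

\begin{proof}
Choose a non-singular $s\times s$ submatrix $S$ of $B$. The rows of $A$ that meet $S$ are linearly independent, and so are the columns. Extend them to $r$ independent rows and $r$ independent columns of $A$, and let $T$ be the $r\times r$ submatrix in which these meet. The chosen rows span the row space of $A$. Thus a combination of the chosen columns that vanishes in the chosen rows vanishes in all rows, and is therefore trivial. Hence $\det T\ne0$, and $t(A)\le|\det T|$.

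Now $T$ is obtained from $S$ by inserting $r-s$ rows and $r-s$ columns, each of norm at most $c$. The two inequalities of Lemma \ref{r.add} give the last two steps in
\[
x^r\,t(A)^2\le x^r(\det T)^2\le P_T(x)\le(1+c^2x)^{2(r-s)}P_S(x)\le(1+c^2x)^{2(r-s)}P_B(x).\qedhere
\]
\end{proof}

\begin{remark}
The ordinary determinant of $B$ would not suffice. Let $A=1-2U$, where $U$ is the permutation matrix of the cycle $(1\,2\,\cdots\,m)$, and obtain $B$ by deleting the last row and column. Then $\|A\|\le3$, $r-s=1$ and $\det B=1$, but $t(A)=2^m-1$.
\end{remark}

\section{Fuglede--Kadison determinant}\label{sec:FK}
We now apply \eqref{eq.key} to matrices that come from $\Bpi$, and identify the limit. Our reference for $L^2$-invariants is \cite{Luck:book}.

\subsection{Spectral measure and determinant}\label{sec:measure}
Let $B$ be a $p\times q$ matrix over $\Bpi$. It acts by right multiplication from $\ell^2(\Pi)^p$ to $\ell^2(\Pi)^q$, and we call $B$ \emph{injective} if this operator is injective. The adjoint is given by the matrix $B^*$ obtained by transposing and applying $g\mapsto g^{-1}$.

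For a subgroup $\Gamma$ of index $N$, replace each $g\in\Pi$ by the permutation matrix of its right action on $\Gamma\backslash\Pi$. This turns $B$ into a $pN\times qN$ integer matrix $B_\Gamma$, compatibly with sums, products and adjoints. Group elements act isometrically, so $\|B\|$ and all the $\|B_\Gamma\|$ are at most $c$, the sum of the absolute values of all coefficients of all entries of $B$.

The \emph{spectral measure} $\mu_B$ is the measure of mass $p$ on $[0,c^2]$ given by
$$\int f\,d\mu_B=\sum_{i=1}^p\langle e_i\,f(BB^*),e_i\rangle,$$
where $e_1,\dots,e_p$ is the standard basis of $\Bpi^p$. If $B$ is injective, then $\mu_B(\{0\})=0$. The \emph{Fuglede--Kadison determinant} is defined by
$$\ln\detP(B)=\frac12\int_{(0,c^2]}\ln\lambda\;d\mu_B(\lambda)\ \in[-\infty,\infty).$$

If $\Gamma_k\totr1$, then for every continuous function $f$ on $[0,c^2]$,
\begin{equation}\label{eq.weak}
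\lim_{k\to\infty}\frac{\tr f(B_{\Gamma_k}B_{\Gamma_k}^*)}{[\Pi:\Gamma_k]}=\int f\,d\mu_B .
\end{equation}
Indeed, suppose $f$ is a polynomial, and let $\sum u_gg$ be the sum of the diagonal entries of $f(BB^*)$. The quotient on the left is the finite sum $\sum u_g\tr_{\Gamma_k\backslash\Pi}(g)$, which tends to $u_e=\int f\,d\mu_B$. The general case follows by the Weierstrass theorem, since the quotient and the integral are both bounded by $p\max|f|$.

\subsection{Upper limit of growth of torsion}

\begin{theorem}\label{r.growth}
Let $A$ be a matrix over $\Bpi$ with an injective $n\times n$ submatrix $J$. Let $\Gamma_k\totr1$ and $N_k=[\Pi:\Gamma_k]$. If $\limsup_k\rk(A_{\Gamma_k})/N_k\le n$, then
$$\limsup_{k\to\infty}\frac{\ln t(A_{\Gamma_k})}{N_k}\le\ln\detP(J).$$
\end{theorem}

\begin{proof}
Write $A_k=A_{\Gamma_k}$, $J_k=J_{\Gamma_k}$ and $\mu=\mu_J$. Let $r_k=\rk A_k$ and $s_k=\rk J_k$, and choose $c$ with $\|A_k\|\le c$ for all $k$.

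The kernel of $J_kJ_k^*$ has dimension $nN_k-s_k$. So for each $x>0$, by \eqref{eq.weak},
$$0\le n-\frac{s_k}{N_k}\le\frac{\tr\big((1+xJ_kJ_k^*)^{-1}\big)}{N_k}\ \xrightarrow[k\to\infty]{}\ \int\frac{d\mu(\lambda)}{1+x\lambda}.$$
As $x\to\infty$ the integral tends to $\mu(\{0\})=0$. Hence $s_k/N_k\to n$. Since $s_k\le r_k$, the hypothesis gives $r_k/N_k\to n$ as well.

Apply Proposition \ref{r.minor} to $A_k$ and $J_k$, and take logarithms:
$$2\ln t(A_k)\le 2(r_k-s_k)\ln(1+c^2x)-r_k\ln x+\tr\ln(1+xJ_kJ_k^*).$$
Divide by $N_k$ and let $k\to\infty$ with $x$ fixed. Using \eqref{eq.weak} and the fact that $\mu$ has mass $n$, we get
$$2\limsup_{k\to\infty}\frac{\ln t(A_k)}{N_k}\le-n\ln x+\int\ln(1+x\lambda)\,d\mu(\lambda)=\int\ln\Big(\lambda+\frac1x\Big)\,d\mu(\lambda).$$
As $x\to\infty$ the last integral decreases to $2\ln\detP(J)$, by monotone convergence and $\mu(\{0\})=0$.
\end{proof}

\subsection{Hyperbolic volume as a determinant}\label{sec:volume}
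The material of this subsection is known, and is the same input that is quoted in \cite{Le}.

Let $\cC$ be a finite chain complex of finitely generated based free $\Bpi$-modules. It is called \emph{det-$L^2$-acyclic} if $\ell^2(\Pi)\otimes_{\Bpi}\cC$ has zero reduced homology and every $\ln\detP(\partial_j)$ is finite. In that case put
$$\tau(\cC)=\sum_j(-1)^j\ln\detP(\partial_j),$$
which is the negative of the $L^2$-torsion of \cite{Luck:book}. We use two basic rules.
\begin{itemize}
\item[(i)] If $g\in\Pi$ has infinite order, the two-term complex $\Bpi\xrightarrow{g-1}\Bpi$ is det-$L^2$-acyclic with $\tau=0$ \cite[Theorem 3.14(6) and Example 3.22]{Luck:book}.
\item[(ii)] Let $\cD\subset\cC$ be a subcomplex spanned by part of the basis. If two of $\cD$, $\cC$, $\cC/\cD$ are det-$L^2$-acyclic, then so is the third, and $\tau(\cC)=\tau(\cD)+\tau(\cC/\cD)$ \cite[Theorems 1.21 and 3.35(1)]{Luck:book}.
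\end{itemize}

\begin{theorem}[L\"uck--Schick]\label{r.LS}
Let $X$ be as in Theorem \ref{thm.1}, with $\Pi$ infinite, and let $Y$ be a finite CW-complex simple homotopy equivalent to $X$. The cellular chain complex $\cC$ of the universal covering of $Y$ is det-$L^2$-acyclic, and $\tau(\cC)=\vol(X)/6\pi$.
\end{theorem}

See \cite[Theorem 0.7]{LS} or \cite[Theorem 4.3]{Luck:book}, and \cite[Theorem 3.96(1)]{Luck:book} for the independence of $Y$. These sources assume geometrization, now Perelman's theorem, and incompressible boundary. If $\partial X$ is compressible, then $X$ is a solid torus, and the statement is rule (i).

Keep the assumptions of Theorem \ref{r.LS}. We choose $Y$ with one vertex and $n+1$ edges as follows.
\begin{itemize}
\item If $\partial X\ne\emptyset$, collapse $X$ to a 2-complex and contract a maximal tree. Since $\chi(X)=0$, there are $n$ two-cells.
\item If $X$ is closed, use a Heegaard splitting, whose genus we call $n+1$. There are $n+1$ two-cells and one three-cell.
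\end{itemize}
For suitable lifts and orientations of the cells, $\partial_1$ is the column with entries $a_j-1$, where $a_j\in\Pi$ is the class of the $j$-th edge. In the closed case $\partial_3$ is the row with entries $b_i-1$, where $b_i\in\Pi$ is the class of the loop dual to the $i$-th two-cell. The $a_j$ generate $\Pi$, and so do the $b_i$. By the sphere theorem $X$ is aspherical, so $\Pi$ is torsion-free. We may therefore number the cells so that $a_{n+1}$ and, in the closed case, $b_{n+1}$ have infinite order.

Let $A$ be the matrix of $\partial_2$, and let $J$ be its upper left $n\times n$ submatrix.

\begin{proposition}[L\"uck \cite{Luck:3}, with Theorem \ref{r.LS}]\label{r.J}
The matrix $J$ is injective, and $\ln\detP(J)=\vol(X)/6\pi$.
\end{proposition}

\begin{proof}
Let $\cK\subset\cC$ be spanned by the vertex and the last edge. Let $\cL\subset\cC$ be spanned by the vertex, all the edges, and the first $n$ two-cells. Then $\cK$ is the complex in (i) with $g=a_{n+1}$, and $\cC/\cL$ is either zero or the complex in (i) with $g=b_{n+1}$. By Theorem \ref{r.LS} and two applications of (ii), the complex $\cL/\cK$ is det-$L^2$-acyclic with $\tau(\cL/\cK)=\vol(X)/6\pi$. But $\cL/\cK$ is $\Bpi^n\xrightarrow{J}\Bpi^n$, in degrees $2$ and $1$.
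\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}
Fix a sequence $\Gamma_k\totr1$, and put $N_k=[\Pi:\Gamma_k]$.

\subsection{Proof of Theorem \ref{thm.2}}
If $\Pi$ is finite, then $\tr_{\Gamma_k\backslash\Pi}(g)\ge1/|\Pi|$ for all $g\in\Gamma_k$. So for large $k$ the group $\Gamma_k$ is trivial and $t_1(\Gamma_k)=1$.

Let $\Pi$ be infinite, and take $Y$, $A$, $J$ from Section \ref{sec:volume}. We have $N_k\to\infty$, because the non-trivial element $a_{n+1}^{m!}$ fixes every coset of every subgroup of index at most $m$.

Let $Y_k$ be the covering of $Y$ corresponding to $\Gamma_k$. Its second cellular boundary map is $A_{\Gamma_k}$. The quotient of $\coker A_{\Gamma_k}$ by $H_1(Y_k,\BZ)$ embeds in the free abelian group of $0$-chains, so
$$t_1(\Gamma_k)=t(A_{\Gamma_k}).$$
The complex $Y_k$ is connected and has $N_k$ vertices and $(n+1)N_k$ edges, so its group of $1$-cycles has rank $nN_k+1$. Boundaries are cycles, whence
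$$\rk A_{\Gamma_k}\le nN_k+1.$$
Theorem \ref{r.growth} and Proposition \ref{r.J} now give
$$\limsup_{k\to\infty}\frac{\ln t_1(\Gamma_k)}{N_k}\le\ln\detP(J)=\frac{\vol(X)}{6\pi}.$$
This proves Theorem \ref{thm.2}, and with it Theorem \ref{thm.1}. \qed

\subsection{Proof of Theorem \ref{thm.3}}
A knot exterior satisfies the assumptions of Theorem \ref{r.LS}. By an elementary expansion of $Y$, which adds one edge and one two-cell, we may arrange that the last edge represents a meridian. Let $L_k\subset Y_k$ be the preimage of this loop. Its components correspond to the curves that bound disks in $\hat X_{\Gamma_k}$, so
$$H_1(\hat X_{\Gamma_k},\BZ)\cong\coker\big(H_1(L_k,\BZ)\to H_1(Y_k,\BZ)\big).$$
By the exact sequence of the pair, this group embeds in $H_1(Y_k,L_k;\BZ)$. The latter is $\coker J_{\Gamma_k}$, since $L_k$ consists of all the vertices and all the lifts of the last edge. Hence $t(H_1(\hat X_{\Gamma_k},\BZ))\le t(J_{\Gamma_k})$. The result follows from Theorem \ref{r.growth}, applied with $A=J$, and Proposition \ref{r.J}. \qed

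\end{document}
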